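\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\title{The Ree-Tits permutation polynomials and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Zieve proved that $x^{2\alpha+3}+(ax)^{\alpha}-a^2x$, where $\alpha=3^{h+1}$,
permutes $GF(3^{2h+1})$ for every $a$. Their theorem is shown to follow from two short
identities and the fact that $-1$ is a non-square. The same identities give a formula for
the inverse permutation.
\end{abstract}

Let $W(q)$ be the geometry formed by the points of $PG(3,q)$ and those lines on which the
alternating form
$$x_0y_3-x_3y_0-x_1y_2+x_2y_1$$
vanishes. A {\em symplectic spread} is a set of lines of $W(q)$ that covers every point
exactly once. Ball and Zieve \cite{BZ} translated this covering condition into a statement
about permutation polynomials, and we begin by recalling how.

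For any function $g:GF(q)^2\to GF(q)$, the $q^2+1$ lines
$$l_{\infty}=\langle (0,0,0,1),(0,0,1,0)\rangle,\qquad
l_{x,y}=\langle (0,1,x,y),(1,0,-y,g(x,y))\rangle$$
belong to $W(q)$. No $l_{x,y}$ meets $l_{\infty}$, and the point $\langle(0,1,x,y)\rangle$
is covered by $l_{x,y}$ alone. Every remaining point has the form
$\langle(1,a,b,c)\rangle$, and it lies on $l_{x,y}$ precisely when
$$y=ax-b\qquad\mbox{and}\qquad g(x,ax-b)+a^2x=c+ab.$$
Requiring a unique solution $(x,y)$ for all $a$, $b$ and $c$ gives their criterion.

\begin{theorem}[Ball and Zieve] \label{criterion}
The lines $l_{\infty}$ and $l_{x,y}$ form a symplectic spread if and only if, for every
$a,b\in GF(q)$, the function $g(x,ax-b)+a^2x$ of $x$ permutes $GF(q)$.
\hfill {\footnotesize $\blacksquare$}
\end{theorem}

From now on $q=3^{2h+1}$ and $\alpha=\sqrt{3q}$. The choice
$g(x,y)=-x^{2\alpha+3}-y^{\alpha}$ describes the spread that Kantor \cite{Kantor} obtained
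by slicing the Ree-Tits ovoid of $Q(6,q)$. For this $g$ the function in
Theorem~\ref{criterion} is $b^{\alpha}-f_a(x)$, where
$$f_a(x)=x^{2\alpha+3}+(ax)^{\alpha}-a^2x.$$
The main result of \cite{BZ}, Theorem~2 there, is that $f_a$ permutes $GF(q)$. Ding, Wang
and Xiang \cite{DWX} later used it to construct skew Hadamard difference sets.

One can deduce this result from Kantor's construction, but the work then lies in the
existence of the Ree-Tits ovoid. For the underlying fact that the norm of a Ree group is
anisotropic, De Medts and Weiss \cite[Section 6]{DMW} have an algebraic proof, starting from
an identity in three variables that is checked by substitution. The direct proof in
\cite{BZ} follows the method of Dobbertin \cite{Dobbertin}. It reduces to $a=\pm1$,
eliminates $x^{\alpha}$ to obtain a cubic in $x$, treats several degenerate cases, and
solves for the other two roots of the cubic. These roots are then excluded by two
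identities between rational functions, whose verification is left to the reader. Recently
King and Toma\v{s}i\'c \cite{KT} proved a general criterion for bijectivity by means of
Galois closures of difference schemes, and recovered from it classical permutation
trinomials over $GF(p^{2m+1})$ \cite[Corollary 4.5]{KT}. (We have seen their criterion but
not the calculations in that application, which may have features in common with ours.)

The proof below needs no such theory, solves no cubic, and treats all $a\neq0$ and all $x$
at once. We keep Dobbertin's idea of using an equation together with its $\alpha$-th power.
The simplification comes from an auxiliary quantity $u$, which is determined by $f_a(x)$
through an additive equation and which in turn determines $x$.

\begin{theorem}[Ball and Zieve] \label{main}
If $q=3^{2h+1}$ and $\alpha=\sqrt{3q}$, then $f_a(x)=x^{2\alpha+3}+(ax)^{\alpha}-a^2x$
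permutes $GF(q)$ for every $a\in GF(q)$.
\end{theorem}

{\it Proof.}
The monomial $f_0$ is a permutation because $(2\alpha+3)(2\alpha-3)=12(q-1)+3$ is coprime
to $q-1$. So let $a\neq0$. We show that $d=f_a(x)$ determines $x\in GF(q)$, using that
$t\mapsto t^{\alpha}$ is an automorphism of $GF(q)$ with $t^{\alpha^2}=t^3$. Put
$$n=x^{\alpha+1},\qquad y=x(n+a),\qquad u=y^2+a^{\alpha}(n-a).$$
Since $y^{\alpha}=x^{2\alpha+3}+(ax)^{\alpha}$ and $(n-a)y=x^{2\alpha+3}-a^2x$, we can
write $d$ in two ways:
\begin{equation} \label{twoways}
d=y^{\alpha}-a^2x=(n-a)y+(ax)^{\alpha}.
\end{equation}
Substituting the first expression in $d^{\alpha}$ and the second in $a^{\alpha}d$ gives
\begin{equation} \label{product}
d^{\alpha}+a^{\alpha}d=y^3+a^{\alpha}(n-a)y=uy.
\end{equation}
As $-2=1$, the second expression also gives
$x(d-ay)=x(n+a)y+a^{\alpha}n=u+a^{\alpha+1}$. Together with $n^{\alpha}=x^2n$ this yields
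\begin{align*}
u^{\alpha}&=(d+a^2x)^2+a^3(x^2n-a^{\alpha})\\
&=d^2-a^2x(d-ay)-a^{\alpha+3}\\
&=d^2-a^2u-2a^{\alpha+3},
\end{align*}
that is,
\begin{equation} \label{additive}
u^{\alpha}+a^2u=d^2+a^{\alpha+3}.
\end{equation}

Now $q\equiv3\pmod 4$, so $-1$ is a non-square and a sum of two squares vanishes only if
both squares do. Since $\alpha$ is odd, the additive map
$t\mapsto t^{\alpha}+a^2t=t(t^{\alpha-1}+a^2)$ therefore has trivial kernel, and the right
side of (\ref{additive}) is nonzero. Hence $d$ determines $u$, and $u\neq0$. Then
(\ref{product}) determines $y$, and the first equality in (\ref{twoways}) determines $x$.
\hfill {\footnotesize $\blacksquare$}

\medskip

Theorems~\ref{criterion} and~\ref{main} together establish the existence of the Ree-Tits
slice spread of $W(3^{2h+1})$. Moreover, each step in the recovery of $x$ can be made
explicit.

\begin{theorem} \label{inverse}
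Let $a,d\in GF(q)$ with $a\neq0$, and put
$$u=-a^{\alpha+1}\sum_{i=0}^{2h}(-1)^i\left(1+\frac{d^2}{a^{\alpha+3}}\right)^{\alpha^i}.$$
Then $u\neq0$, and the solution in $GF(q)$ of $f_a(x)=d$ is
$$x=\frac{1}{a^2}\left(\frac{d^3+a^3d^{\alpha}}{u^{\alpha}}-d\right).$$
\end{theorem}

{\it Proof.}
Let $x$ be the solution, and define $y$ and $u\neq0$ from it as in the proof of
Theorem~\ref{main}. Writing $u=a^{\alpha+1}v$ turns (\ref{additive}) into $v+v^{\alpha}=c$,
where $c=1+d^2/a^{\alpha+3}$. The sum $\sum_{i=0}^{2h}(-1)^ic^{\alpha^i}$ telescopes to
$v+v^{\alpha^{2h+1}}$, which equals $2v=-v$ because $\alpha^{2h+1}=q^{h+1}$. Thus $u$ has
the stated value. By (\ref{product}) we have $y^{\alpha}=(d^3+a^3d^{\alpha})/u^{\alpha}$,
and by (\ref{twoways}) we have $a^2x=y^{\alpha}-d$.
\hfill {\footnotesize $\blacksquare$}

\medskip

Finally, although the proofs do not depend on it, we should explain that $u$ was found from
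the cubic of Ball and Zieve. For $a=\pm1$ their equation can be rearranged as
$$(ad^{\alpha}-d^3)(x+d)^3-(x+d)^2+(ad^{\alpha}+d^3)^2=0.$$
When $x\neq-d$, the substitution $u^{\alpha}=(ad^{\alpha}+d^3)/(x+d)$ brings it to the
Artin-Schreier form
$$u^3-u=d^{2\alpha}-d^2.$$
If $\sigma$ denotes the additive operator $t\mapsto t^{\alpha}$, this reads
$(\sigma-1)(\sigma+1)u=(\sigma-1)d^2$. The cubic has three roots because $\sigma-1$ has
kernel $GF(3)$. Equation (\ref{additive}) is what remains when this common factor is
removed and the resulting constant is identified, and the other factor $\sigma+1$ is
invertible.

\end{document}
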